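# Generating partitions for all orbits of the standard map, with the minimal number of symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the strongly chaotic standard map has a finite partition whose symbolic sequences distinguish all orbits, including those in stability islands. For nonlinearity α ≥ 100, it is obtained from an explicit partition by subdividing two strips of width O(1/α) around the folding lines. On a chaotic component, the subdivision can be made by continuous lines. We also determine the minimal number of symbols exactly, for all large α outside a set of density zero. It is the smallest number allowed by the orbits of periods one and two.

---

Symbolic dynamics replaces a trajectory by the list of regions it visits. When the partition is generating, nothing is lost in this replacement, and entropies and periodic orbits can be studied by counting words. For non-hyperbolic conservative systems, it is not obvious that a finite partition of this kind exists, or how many symbols it needs.

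The main practical method, due to Grassberger and Kantz [1], draws the borders through homoclinic tangencies. Christiansen and Politi [2] extended it to the standard map at α = 6. They refined the two folding lines into continuous dividing lines and tested the resulting seven-letter partition numerically. A few periodic orbits near an island were not distinguished. They observed that the period-two orbits require five symbols, and suggested that the minimum is six. Later work treated islands by means of symmetry lines [3,4]. These constructions are not proved to be generating.

The rigorous results cover only part of the dynamics. The anti-integrable limit codes a uniformly hyperbolic subset [5]. Krieger's theorem [6] applies to one invariant measure, and Sarig's countable Markov partitions [7] to hyperbolic measures. Hochman's theorem [8] covers all aperiodic orbits. Burguet's generators [9] also cover saddles with exponents bounded away from zero, whose growth in the standard map was studied by Obata [10]. The remaining periodic orbits are a real obstacle: for some smooth maps their number grows superexponentially [11], and then no finite partition distinguishes them.

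In this Letter we prove three results.

- For every α ≥ 100, a correction confined to two thin strips around the folding lines gives a partition that distinguishes every pair of points (Theorem 1).
- On a chaotic component, a generating partition can be bounded by continuous lines (Theorem 2).
- For large α, the bound from periods one and two is the true minimal number of symbols, outside a set of parameters of density zero (Theorem 3).

The corrections are obtained by existence arguments, and we do not claim that they follow homoclinic tangencies. Only Theorem 2 applies at α = 6. We do not decide whether the minimum there is five or six.

Let us first recall two results that we use. We call a partition *fully generating* if no two points have the same bi-infinite itinerary.

**(H)** An aperiodic automorphism of a standard Borel space, all of whose invariant probability measures have entropy less than log N, has a fully generating Borel partition with N atoms [8, Cor. 1.2]. This includes the case with no invariant probability measure.

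**(K)** For a C² diffeomorphism of a compact surface with $P_n$ points fixed by its $n$-th iterate, $h_{\rm top}\le\limsup \frac1n\log P_n$ [12].

After a shift of both coordinates by π/2, the map of Ref. [2] is $F(u_0,u_1)=(u_1,u_2)$, where

$$u_{j+1}+u_{j-1}=g(u_j) \pmod{2\pi},\qquad g(u)=2u+\alpha\sin u .$$

The folding lines are $u_0=\pm c$, with $c=\arccos(-2/\alpha)$. Unless stated otherwise, α ≥ 100. We surround the folding lines by the region

$$S=\{|g'(u_0)|\le 12\}.$$

In $S$ we have $|\cos u_0|\le14/\alpha$ and $|\sin u_0|\ge0.99$. Thus $S$ consists of two strips, each narrower than $25/\alpha$, and covers a fraction less than $8/\alpha$ of the torus. A time at which an orbit lies in $S$ is called a *visit*.

The strips divide the circle into two closed *folding arcs* and two open *monotone arcs*. Choose a fundamental interval $J\subset[-2\pi,2\pi]$ in which each arc is an interval, and take all $u_j$ in $J$. Then

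$$g(u_j)=u_{j-1}+u_{j+1}+2\pi m_j,\qquad m_j\in\mathbb Z. \tag{1}$$

The *letter* at time $j$ is the pair $(I,m_j)$, where $I$ is the arc containing $u_j$. The letters define an explicit partition $\mathcal Q$. It is the preliminary partition of Ref. [2], with the folding lines thickened.

An arc $I$ carries at most $3+\frac1{2\pi}\int_I|g'|$ letters. Hence $\mathcal Q$ has at most $2\alpha/\pi+14$ atoms, and at most six of them lie in $S$.

**Theorem 1.** *For every α ≥ 100, the region $S$ can be divided into three Borel sets so that the resulting refinement of $\mathcal Q$ is fully generating. This refinement has at most $2\alpha/\pi+26$ atoms.*

We refer to the three sets as colours. The first step is to show that $\mathcal Q$ loses at most one bit per visit. To do so we treat the orbits with a given word as orbits of a sequence of complex Hénon-like maps [13], and adapt Gromov's volume argument [14]. The facts we use about analytic sets can be found in Ref. [15].

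**Lemma 1.**

*(a) Two orbits with the same itinerary and the same values $u_j$ at all visits coincide.*

*(b) A cyclic word of length $n$ with $k$ visits belongs to at most $2^k$ fixed points of $F^n$.*

*(c) A bi-infinite itinerary with $k<\infty$ visits belongs to at most $2^k$ points.*

*(d) Fix a finite word that begins and ends with a visit and has $k\ge2$ visits. For each orbit with this word, form the vector in $\mathbb R^k$ of its values $u_j$ at the visits. These vectors are covered by $Ck^22^k$ balls of radius ε centred at such vectors, where $C$ depends only on α and ε.*

*Proof.* Fix one orbit $(u_j)$ with the given word, and write any other as $(u_j+w_j)$. By (1),

$$g_j(w_j)=w_{j-1}+w_{j+1},\qquad g_j(w):=g(u_j+w)-g(u_j). \tag{2}$$

At visits, $|w_j|<25/\alpha$. At all other times, $12|w_j|\le|w_{j-1}|+|w_{j+1}|$. Therefore $\sup|w_j|$ equals the supremum over the visits, and vanishes if there are none. This proves (a). It also gives $|w_j|<5/\alpha$ between visits.

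Put $(r_j,d_j)=(30/\alpha,2)$ at visits and $(r_j,d_j)=(12/\alpha,1)$ otherwise. For complex $w$,

$$g_j(w)=g'(u_j)w+\alpha\sin u_j\,(\cos w-1)+\alpha\cos u_j\,(\sin w-w).$$

Consider the circle $|w|=r_j$.

- Between visits, $r_j\le0.12$. The first term has modulus greater than $12r_j$. The other two together are bounded by $\alpha(e^{r_j}-1-r_j)<6.3\,r_j$.
- At a visit, $r_j\le0.3$. The term $-\frac12\alpha w^2\sin u_j$ has modulus at least $14.85\,r_j$. The remainder is bounded by $(12+0.12+0.22)\,r_j$.

In both cases $|g_j|>60/\alpha$ on the circle, and $g_j$ has $d_j$ zeros inside it.

Now take a finite system $g_j(w_j)=h_j(w)$, where the $h_j$ are holomorphic in the polydisc $\{|w_j|<r_j\}$, continuous on its closure, and bounded by $60/\alpha$. The homotopy $g_j=th_j$, $0\le t\le1$, has no solution on the boundary. By Rouché's theorem in several variables, the system has exactly $\prod d_j$ solutions, counted with positive multiplicities. Applied to (2) with cyclic indices, this proves (b).

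For (c), we may assume $k\ge1$. Let $0$ and $l$ be the first and last visits. For $j<0$, the inverse of $g_j$ maps the disc of radius $60/\alpha$ into the disc of radius $12/\alpha$. By the Schwarz–Pick lemma, its derivative is smaller than $0.4$ on the disc of radius $42/\alpha$.

For fixed $|w_0|\le30/\alpha$, the map $w_j\mapsto g_j^{-1}(w_{j-1}+w_{j+1})$, $j<0$, is thus a contraction in the supremum norm. Its fixed point expresses $w_{-1}$ as a holomorphic function of $w_0$, bounded by $12/\alpha$. In the same way, $w_{l+1}$ is a function of $w_l$. The remaining finite system has at most $2^k$ solutions.

For (d), let the word occupy the times $0,\dots,l$. Let Γ be the set of solutions of (2), for $0<j<l$, in the polydisc. By the count above, Γ is an analytic surface whose projection to the bidisc of the variables $(w_0,w_l)$ is proper and has degree at most $2^k$. Put

$$\phi=\sum_{\rm visits}|w_j|^2\le k,\qquad \omega=dd^c(|w_0|^2+|w_l|^2).$$

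Choose cutoff functions $\chi_1,\chi_2$ of $(w_0,w_l)$, compactly supported in the bidisc. Take $\chi_1=1$ on the bidisc of radius $28/\alpha$, and $\chi_2=1$ on the support of $\chi_1$. Two integrations by parts on Γ give

$$\int\chi_1(dd^c\phi)^2=\int\phi\,dd^c\chi_1\wedge dd^c\phi\le Ck\int\chi_2\,\omega\wedge dd^c\phi=Ck\int\phi\,dd^c\chi_2\wedge\omega\le C'k^22^k .$$

Forgetting the coordinates between visits maps Γ properly onto an analytic surface $\Gamma'$ in $\mathbb C^k$. The last inequality bounds the volume of $\Gamma'$ over the smaller bidisc.

We may assume $\varepsilon<6/\alpha$. A ball of radius ε/2 centred at a point coming from a real orbit then lies over the smaller bidisc. By Lelong's inequality, it meets $\Gamma'$ in volume at least $\frac{\pi^2}{2}(\varepsilon/2)^4$, whatever the value of $k$. This bounds the size of any ε-separated family of our vectors, and a maximal such family gives the covering. ∎

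The second step is to store the missing information in the colours. We need a relative form of (H). For a single measure, the analogous statement is due to Kifer and Weiss [16], and a related coding appears in [8, Sec. 8.3]. We write $\xi^n$ for the partition into ξ-words of length $n$.

**Lemma 2.** *Let $R$ be an aperiodic automorphism of a standard Borel space Ω. Let η be a countable Borel partition, and let $\xi_1,\xi_2,\dots$ be successively finer finite Borel partitions. Assume that the itineraries with respect to η and all the $\xi_i$ together separate points. Assume also that, for every ergodic invariant probability measure μ and every $i$,*

$$a_i(\mu):=\lim_{n\to\infty}\tfrac1nH_\mu(\xi_i^n\mid\eta^n)\le\log2 .$$

*Then the join of η with some three-set Borel partition is fully generating.*

*Proof.* The limits exist by subadditivity. If there is no invariant probability measure, apply (H). Otherwise, let $x\mapsto\mu_x$ be an invariant Borel ergodic decomposition, valid for all invariant measures simultaneously [17]. Let $\xi_0$ be trivial and put $a_0=0$.

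Fix $i$ and $n$. Order the atoms of $\xi_i^n$ by decreasing $\mu_x$-probability, conditioned on the atom of $\xi_{i-1}^n\vee\eta^n$ containing $x$. Ties and null conditions are resolved by a fixed order. Let $\rho(x)$ be the rank of the atom containing $x$. A rank is at most the inverse of the corresponding probability, so for ergodic μ,

$$\int\log\rho\,d\mu\le H_\mu(\xi_i^n\mid\xi_{i-1}^n\vee\eta^n)=n(a_i-a_{i-1})+o(n).$$

By the Borel marker lemma [8, Sec. 3.3], we can cut every orbit into intervals of length $n^2$ or $n^2+1$. Fill each interval with consecutive blocks of length $n$, starting at one of its first $n$ positions. Choose the first starting position that minimizes the sum of $\log\rho$ over the initial points of the blocks. This minimum is at most $1/n$ times the sum of $\log\rho$ over the whole interval.

Define an integer-valued function $z_i$ as follows. It equals ρ at the initial point of a block, and $0$ at the other points of a block. At each of the fewer than $2n$ positions left over in an interval, it is a negative integer naming the $\xi_i$-atom.

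The entropy of the choice among these three cases is $o(1)$ as $n\to\infty$, and so is the contribution of the leftover positions. For the ranks, apply Gibbs' inequality with weights proportional to $1/\rho$, whose sum is at most $1+n\log|\xi_i|$. We obtain

$$H_\mu(z_i)\le\frac1n\int\log\rho\,d\mu+\frac{\log(1+n\log|\xi_i|)}{n}+o(1)\le a_i-a_{i-1}+o(1).$$

On the set $\{\mu_x=\mu\}$, use the least $n\ge i$ for which $H_\mu(z_i)<a_i-a_{i-1}+2^{-i}/4$. This choice is Borel, and

$$\sum_iH_\mu(z_i)\le\log2+\tfrac14<\log3. \tag{3}$$

Let $\Omega_1$ be the set of points $x$ along whose forward orbit every value of every $z_i$ has the frequency prescribed by $\mu_x$. Its complement $\Omega_0$ is invariant and carries no invariant probability measure.

Let $Z$ be the Borel set of pairs consisting of a probability measure on Ω and an aperiodic integer array, whose rows have limiting forward frequencies with total entropy at most $\log2+\frac14$. The shift acts on the array. By the ergodic theorem, every invariant measure on $Z$ has entropy less than $\log3$.

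Map $x\in\Omega_1$ to the pair formed by $\mu_x$ and the array $(z_i(R^tx))_{i,t}$. The array is aperiodic, since the positive entries in row $i$ are at least $i$ steps apart. By (3), the pair lies in $Z$. Map $\Omega_0$ to itself by the identity.

Apply (H) to the disjoint union of $\Omega_0$ and $Z$, and pull back the resulting three-set partition. Its itinerary determines the image of $x$. For $x\in\Omega_1$, this image and the η-itinerary determine the itineraries with respect to $\xi_1,\xi_2,\dots$ in turn, and hence determine $x$. ∎

*Proof of Theorem 1.* The $\mathcal Q$-itinerary shows which of the following three cases occurs.

*Finitely many visits.* If there are $k$ visits, at most $2^k$ points share the itinerary, by Lemma 1(c). Order them lexicographically by their positions at the first visit, and write the rank in binary as the $k$ colours. The rank is Borel by the Lusin–Novikov theorem.

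*Infinitely many visits in only one time direction.* There is a first or a last visit. Use as successive colours the interlaced binary digits of the two coordinates of the point at that visit.

*Infinitely many visits in both directions.* We begin with the aperiodic points. Let $R$ be the first-return map to $S$ on these points. Let η record the word up to and including the next visit, and let $\xi_i$ divide the folding arcs into $2^i$ equal parts. By Lemma 1(a), these partitions together separate points.

An $R$-invariant probability measure μ gives no mass to a vertical line. Indeed, on such a line $u_n$ is an analytic circle map of degree $n$ in $u_1$, so only countably many points ever return to the line. The claim follows from recurrence, since μ has no atoms.

Given an $\eta^n$-word, specify one of the balls of Lemma 1(d) containing the vector of visits. Its centre predicts each $\xi_i$-symbol correctly, unless the point lies within ε of a dividing line. The probability β of this event tends to zero with ε. Writing $\mathsf H$ for the binary entropy function, Fano's inequality gives

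$$H_\mu(\xi_i^n\mid\eta^n)\le\log(Cn^22^n)+n\big[\mathsf H(\beta)+\beta\log|\xi_i|\big].$$

Let $n\to\infty$ and then $\varepsilon\to0$. We get $a_i\le\log2$, and Lemma 2 supplies the colours. The refined itineraries of these points are aperiodic, because the coding is injective on them.

It remains to colour the periodic points. Fix a $\mathcal Q$-itinerary of least period $p$, with $k\ge1$ visits per period. By Lemma 1(b), at most $2^{sk}$ points of least period $sp$ have this itinerary. The colours used in one period $p$ form an alphabet of size $3^k$. Over this alphabet there are at least $\frac23\,3^{sk}\ge2^{sk}$ primitive words of length $s$, that is, words which are not repetitions of a shorter word.

We can therefore assign distinct primitive words, up to rotation, to distinct orbits. The resulting itineraries are periodic, so they differ from those of the aperiodic points. Only countably many points are involved, so the colours remain Borel. ∎

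Let us now ask whether the borders can be continuous lines, as in Ref. [2]. By a *chaotic component* we mean an ergodic component of positive area and positive entropy. Such components exist for all large α, by recent work [18] combined with Pesin theory [19].

**Theorem 2.** *Let α > 0, and let μ be the normalized area on a chaotic component. Then μ has a finite generating partition whose borders consist of finitely many polygonal lines and one Jordan arc. For α ≥ 100, one can also obtain a generating partition by refining $\mathcal Q$ with such lines, all contained in $S$, using at most $2\alpha/\pi+44$ symbols.*

*Proof.* We use random coding in the manner of Slepian and Wolf [20]. Let $\mathcal G$ be a finite generator for μ, taken from Krieger's theorem [6] for the first assertion and from Theorem 1 for the second. Choose a closed square $D$ with $\mu(D)>0$. For the second assertion, take $D$ inside $S$; if $\mu(S)=0$, then $\mathcal Q$ already generates. Put

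$$\kappa(\varepsilon)=\mathsf H(4\varepsilon)+4\varepsilon\log|\mathcal G|,\qquad 0<\varepsilon<1/8 .$$

Choose $\varepsilon_0$ with $\kappa(\varepsilon_0)<\mu(D)^2/500$. Let $\mathcal P$ be a polygonal partition that differs from $\mathcal G$ on a set of measure less than $\varepsilon_0$. For the second assertion, approximate only the three colours.

An arc across $D$ defines a sign σ, equal to $-1$ on one side of it in $D$ and $+1$ elsewhere. We construct an arc for which the pair $(\mathcal P,\sigma)$ generates. Each stage of the construction consists of:

- a finite union $V\subset D$ of disjoint closed squares, with $\mu(V)>0$;
- a polygonal arc across $D$ that meets each of these squares in a single crosscut;
- a rule that reads a finite part of the $(\mathcal P,\sigma)$-itinerary and returns the $\mathcal G$-symbol at time zero.

We require the rule to be correct outside a fixed set of measure less than ε, *whatever signs are used in $V$*, where $\kappa(\varepsilon)<\mu(V)^2/500$. At the start, $V=D$ and the rule reads $\mathcal P$.

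To pass to the next stage, choose a union $V'$ of small disjoint squares in the interior of $V$, with $0<\mu(V')<\mu(V)/10$. Let $n=2T+1$. Assign independent fair signs τ to all $\mathcal G$-words of length $n$. Give each point of $V\setminus V'$ the sign of its $\mathcal G$-word on $[-T,T]$.

The new rule first applies the old one at the times $|t|\le2T$. A $\mathcal G$-word $b$ on $[-2T,2T]$ is a *candidate* if it differs from the result in at most $2\varepsilon(4T+1)$ places, and its subwords $b^t=b_{[t-T,t+T]}$, $|t|\le T$, are distinct. The rule returns the central symbol of the first candidate satisfying

$$\sum_{|t|\le T}\sigma_t\,\tau(b^t)\ge\tfrac12\mu(V)\,n. \tag{4}$$

As $T\to\infty$, the following three properties hold with μ-probability tending to one.

1. The exceptional set of the old rule is visited at fewer than $2\varepsilon(4T+1)$ of the times $|t|\le2T$.
2. Among the times $|t|\le T$, more than $0.85\mu(V)n$ are spent in $V\setminus V'$, and fewer than $0.1\mu(V)n$ in $V'$.
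3. The true word $b_*$ has distinct subwords $b_*^t$.

The first two follow from the ergodic theorem. If the third fails, the block on $[0,T]$ or on $[-T,0]$ recurs within $2T$ steps. This has vanishing probability, because return times of blocks grow exponentially when the entropy is positive [21].

Fix a point with these properties. Then $b_*$ is a candidate. In its sum (4), the times outside $V$ contribute independent centred terms. Hence $b_*$ satisfies (4) with τ-probability tending to one, for all choices of signs in $V'$.

Every other candidate differs from $b_*$ in at most $4\varepsilon(4T+1)$ places. The candidates therefore belong to a family of at most $e^{2n\kappa(\varepsilon)}$ words that does not depend on τ.

Suppose a candidate $b$ has the wrong central symbol. Then $b^t\ne b_*^t$ for every $t$. The terms of (4) at times in $V\setminus V'$ are the products $\tau(b_*^t)\tau(b^t)$. They correspond to the edges of a loopless multigraph with degrees at most two, so they split into three sums of independent signs. The times outside $V$ give a fourth such sum.

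For (4) to hold, one of these four sums must be at least $0.1\mu(V)n$. By Hoeffding's inequality, this has probability at most $4e^{-\mu(V)^2n/200}$. Since $2\kappa(\varepsilon)<\mu(V)^2/250$, the union bound tends to zero. By Fubini's theorem, some $T$ and τ make the error of the new rule as small as we wish, whatever signs are used in $V'$.

The new rule reads only finitely many symbols. Its error therefore stays small if the signs are changed on a set of sufficiently small measure. Cover almost all of $V\setminus V'$ by finitely many disjoint squares in its interior, on each of which the prescribed sign is nearly constant. Inside each square of $V$, reroute the arc with its endpoints fixed, so that these squares lie on the prescribed sides and each square of $V'$ is crossed once. This can be done because they are finitely many disjoint discs in the interior of a disc. The next stage is complete.

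Let the diameters of the squares, and the lengths of the parameter intervals mapped into them, tend to zero. The arcs then converge uniformly. The limit is injective: two distinct parameters eventually either correspond to different squares, or one of them lies on a part of the arc that is never changed again.

At every stage, the final signs agree almost everywhere with the current signs outside $V$. Thus $\mathcal G$ is approximated arbitrarily well by finite parts of the final itinerary, and the final partition generates. For the second assertion, each of the at most six atoms of $\mathcal Q$ in $S$ is divided into at most six parts. ∎

We finally turn to the number of symbols. Let $N(\alpha)$ be the least number of atoms of a fully generating Borel partition, and let $P_n$ be the number of fixed points of $F^n$. As in Ref. [2], the orbits of periods one and two impose

$$N\ge P_1,\qquad N(N-1)\ge P_2-P_1. \tag{5}$$

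Write $\alpha=2\pi q+\theta$, with $q$ an integer and $0\le\theta<2\pi$.

**Theorem 3.** *For all sufficiently large α, $|N(\alpha)-2\alpha/\pi|<2$. Moreover, for every ε > 0 there is $\alpha_0$ such that, for $\alpha\ge\alpha_0$, $N(\alpha)$ is given by Table I. In the three ranges of the table, it is the least positive integer satisfying (5).*

| Range of θ | $N(\alpha)$ |
|---|---|
| $0<\theta\le\pi-\varepsilon$ | $4q+2$ |
| $\pi+\varepsilon\le\theta\le4\pi/3-\varepsilon$ | $4q+3$ |
| $4\pi/3+\varepsilon\le\theta\le2\pi-\varepsilon$ | $4q+4$ |

*Table I. Minimal number of symbols for large α.*

The fixed points solve $\alpha\sin u\in2\pi\mathbb Z$. Hence $P_1=4q+2$ if $\theta>0$, and $P_1=4q$ if $\theta=0$. For the other periods, we need the $n$-th root of $P_n$ to within a fraction of one symbol, uniformly in $n$. Define

$$A=4q+2-2\cos\frac\theta2,\qquad B=\frac{2\alpha}{\pi}+\frac2\pi\sum_{l\ge1}\frac{\sin2l\alpha}{l(4l^2-1)^2}.$$

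**Lemma 3.** *As $\alpha\to\infty$, we have $P_2=(A+o(1))^2$, and $P_n\le(B+o(1))^n$ uniformly in $n\ge3$.*

*Proof.* All constants in this proof are absolute. Put $\delta=\alpha^{-1/2}$. For a pair $a=(I,m)$, let

$$I(a)=\{u\in\bar I:\ g(u)-2\pi m\in\bar J+\bar J\}.$$

We take as letters all pairs for which this set is nonempty, and choose a point $x(a)$ in each $I(a)$. An orbit with letter $a$ at time $j$ has $u_j\in I(a)$. Since $|g'(u)|$ is at least a constant times α times the distance from $u$ to the critical points, $I(a)$ has diameter $O(\delta)$. Fix $C$ so that all these diameters are less than $C\delta/2$.

For letters $b,b'$ and $a=(I,m)$, put $s=x(b)+x(b')+2\pi m$. Define two weights.

- If $s$ is within $C\delta$ of $g(I)$, let $W^+(b,a,b')$ be $2$ for a folding arc and $1$ for a monotone arc. Otherwise let it be $0$.
- If $I$ is monotone and $[s-C\delta,s+C\delta]\subset g(I)$, let $W^-(b,a,b')=1$. Otherwise let it be $0$.

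Summing over cyclic words of length $n$, we have

$$\sum\prod_jW^-(a_{j-1},a_j,a_{j+1})\le P_n\le\sum\prod_jW^+(a_{j-1},a_j,a_{j+1}). \tag{6}$$

The upper bound is Lemma 1(b). For the lower bound, take a word of nonzero weight. The map

$$u_j\mapsto(g|_{I_j})^{-1}(u_{j-1}+u_{j+1}+2\pi m_j)$$

sends $\prod I(a_j)$ into itself. Brouwer's theorem gives a fixed point, which is a periodic orbit with that word.

Call $(I,m)$ an *inner* letter if $I$ is monotone and $2\pi m+\bar J+\bar J$ lies in $g(I)$, at distance at least one from its ends. Both weights equal one when the middle letter is inner. There are $M=2\alpha/\pi+O(1)$ inner letters and $O(1)$ others, which we call *edge* letters.

The number of inner letters with $x(a)$ in a given arc is $\frac1{2\pi}\int|g'|+O(1)$, the integral being over that arc. For a uniformly chosen inner letter, the law of $x(a)$ therefore converges to the density $|\cos u|/4$.

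Let $\nu(s)$ be the number of solutions of $g(u)\equiv s$ on the circle. Put $v=g(c)=\alpha+\pi+O(1/\alpha)$. On one period, $g$ rises from $-v$ to $v$ and then falls to $4\pi-v$. Away from $s\equiv\pm v$, it follows that

$$\nu(s)=2\,\#\{m:|s+2\pi m|<v\}-2=\frac{2v}{\pi}-2+\frac4\pi\sum_{k\ge1}\frac{\sin kv\,\cos ks}{k}. \tag{7}$$

The sum $\sum_aW^\pm(b,a,b')$ always equals $M+O(1)$. It equals $\nu(x(b)+x(b'))$, unless this argument is within $O(\delta)$ of $\pm v$ modulo $2\pi$.

Let $u,u'$ be independent, with density $|\cos u|/4$. The laws of $u+u'$ and $2u$ have no atoms, and $\nu-M$ is a bounded step function with at most two jumps. Consequently the average of $\sum_aW^\pm(b,a,b')$ is

- $\mathbb E\,\nu(u+u')+o(1)$ over independent inner letters $b,b'$;
- $\mathbb E\,\nu(2u)+o(1)$ over inner letters $b=b'$.

Now $\mathbb E\cos k(u+u')$ vanishes for odd $k$ and equals $(4l^2-1)^{-2}$ for $k=2l$. By (7), the first average is $B+o(1)$.

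For the second, $2u$ modulo $2\pi$ has density $\frac14\cos(s/2)$ on $(-\pi,\pi)$. The interval $(-\alpha-\pi,\alpha+\pi)$ covers the circle $2q+1$ times, with two additional arcs of length θ issuing from π. Each of these arcs has probability $\frac12(1-\cos\frac\theta2)$. By (7), the second average is $A+o(1)$.

For $n=2$, both sides of (6) are therefore

$$M^2+2M\big(A-M+o(1)\big)+O(1)=(A+o(1))^2 .$$

For $n\ge3$, fix the set of times carrying edge letters. Call such a time *isolated* if no other lies within cyclic distance two. The two neighbours of an isolated time are distinct, carry inner letters, and are not neighbours of any other isolated time. After averaging over the inner letters, each isolated time contributes the same factor $E=B-M+o(1)$. Every other edge time contributes at most a constant $C_1$.

The non-isolated times can be divided into groups of two or three, with successive gaps of length one or two. There are two shapes of pairs and four shapes of triples. Record at each time whether it is isolated, begins a group of a given shape, or neither. This record determines the set of edge times, so

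$$P_n\le M^n\left(1+\frac EM+\frac{2C_1^2}{M^2}+\frac{4C_1^3}{M^3}\right)^n=(B+o(1))^n .\qquad∎$$

*Proof of Theorem 3.* Fix $\gamma>0$. We first show that, for large α, $N$ symbols suffice whenever $N$ satisfies (5) and $N\ge B+\gamma$.

For $n\ge3$, Lemma 3 gives

$$P_n\le(N-\gamma/2)^n\le N^n(1-2N^{-2})\le N^n-2N^{\lfloor n/2\rfloor}.$$

The last expression is at most the number of primitive words of length $n$ on $N$ symbols. Together with (5), this lets us give distinct periodic orbits distinct codes of the same least period.

By (K), $h_{\rm top}\le\log(N-\gamma/2)<\log N$. By the variational principle and (H), the aperiodic points can also be separated with $N$ symbols. Their itineraries are aperiodic, so the two codings combine into a fully generating Borel partition.

It remains to compare the constraints. Since $P_1=A+O(1)$, Lemma 3 shows that the second inequality in (5) has the form $N\ge A+o(1)$. Also $|A-2\alpha/\pi|<1/2$, $|B-2\alpha/\pi|<0.08$, and $P_1<2\alpha/\pi+2$. Taking $\gamma=1/4$ gives the first assertion.

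The quantity $A-4q$ increases with θ. It takes the values $2,3,4$ at $\theta=\pi,\,4\pi/3,\,2\pi$. Together with $P_1=4q+2$, this shows that the entries of Table I are the least solutions of (5).

Finally, $dB/d\alpha\ge2/\pi-0.15>0$, and $B=2\alpha/\pi$ at all multiples of π/2. Thus $B-4q$ reaches $2,3,4$ only at $\theta=\pi,\,3\pi/2,\,2\pi$. In each range of the table, the stated value of $N$ exceeds $B$ by a positive amount depending only on ε. That number of symbols therefore suffices. ∎

The partitions of Theorems 1 and 3 separate all points, so their block entropies per symbol converge to the Kolmogorov–Sinai entropy for every invariant measure, and the islands need no separate alphabet. For large α outside a set of density zero, the counting bound that Christiansen and Politi obtained from short orbits is attained. Whether it is also attained at α = 6, where it gives five symbols, remains open.
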